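\documentclass[aps,preprintnumbers,amsmath,amssymb]{revtex4}

\begin{document}
\title{\bf Chaotic motion of particles in every rotating disformal Kerr spacetime}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The disformal Kerr metric is a noncircular solution of quadratic degenerate higher-order scalar-tensor theories, with spin $a$ and deformation parameter $\alpha<1$. Numerical work found chaotic timelike geodesics for rapid spin and some negative $\alpha$, and concluded that the motion is regular for positive $\alpha$. We prove that bound chaotic timelike geodesics exist for every $a\neq0$ and every $\alpha\neq0$, of either sign and with no smallness assumption. They form Smale horseshoes outside the ergoregion, arbitrarily close to the retrograde innermost stable circular orbit and, under explicit conditions, to the prograde one. It follows that the spacetime has no analytic Carter-like constant and no irreducible Killing tensor of any rank. The motion is therefore integrable exactly when $\alpha a=0$.
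\end{abstract}

\maketitle

\section{Introduction}

The orbits of test particles are a basic probe of a black-hole geometry. In the Kerr spacetime they are regular, because the Carter constant \cite{Carter} completes the mass, energy and axial angular momentum to a full set of integrals. Whether this survives beyond general relativity has to be decided solution by solution. One of the few exact rotating examples is the disformal Kerr metric \cite{Anson,Achour} of degenerate higher-order scalar-tensor (DHOST) theories \cite{Langlois}. It has a mass parameter $M$, a spin $a$ and a deformation parameter $\alpha<1$, and it is noncircular when $\alpha a\neq0$.

Anson \emph{et al.} \cite{Anson} observed that the rank-two Killing tensor of Kerr cannot be deformed to first order in $\alpha$. This leaves open finite $\alpha$, higher ranks and nonpolynomial integrals. The shadow \cite{Long}, post-Newtonian orbits \cite{Anson2} and equatorial inspirals \cite{Babichev} have also been studied, and Ref.~\cite{Babichev} lists nonequatorial motion as an open problem. The work closest to ours is that of Zhou, Chen and Jing \cite{Zhou}. They integrated the geodesic equations for $E=0.94$, $L=0.8M$ and $a\geq0.9M$, found chaos in windows of negative $\alpha$, and concluded that the motion is regular for $\alpha>0$. Resonant islands were later found numerically in another noncircular metric \cite{Chen}.

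Analytic results exist for other systems. Melnikov's method gives horseshoes for suitable small perturbations of Schwarzschild and Kerr \cite{Bombelli,Xue}, and tidal couplings generically admit no deformed Carter constant \cite{Ramond}. Differential Galois theory excludes an additional meromorphic integral in a Zipoy--Voorhees spacetime \cite{MPS}, although such a result does not by itself produce real chaotic orbits.

Here we prove that the disformal Kerr spacetime has chaotic bound timelike geodesics whenever $\alpha a\neq0$. We use the known criterion for chaos near a saddle-center loop \cite{Lerman,Ragazzo,Yagasaki} and its known relation to monodromy \cite{Ragazzo,Morales,YY}. The criterion requires a certain reflection coefficient to be nonzero, and we have no closed formula for that coefficient. The new step is to continue the problem analytically in the radius of a circular orbit, through the innermost stable circular orbit (ISCO) and around infinity. There the periastron advance and the noncircular term together prevent the coefficient from vanishing identically.

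Section II reduces the geodesic equation and constructs the homoclinic orbits. Section III proves the existence of chaos and the absence of hidden symmetries. Section IV is a summary.

\section{Geodesic equation and homoclinic orbits in the disformal Kerr spacetime}

We set $M=1$. The metric is \cite{Anson,Achour}
\begin{equation}\label{metric}
ds^2=-\frac{\Delta}{\rho^2}(dt-a\sin^2\theta\,d\varphi)^2+\frac{\rho^2}{\Delta}dr^2+\rho^2d\theta^2
+\frac{\sin^2\theta}{\rho^2}\big(a\,dt-(r^2+a^2)d\varphi\big)^2+\alpha\Big(dt+\frac{W}{\Delta}dr\Big)^2,
\end{equation}
with $\Delta=r^2-2r+a^2$, $\rho^2=r^2+a^2\cos^2\theta$ and $W=\sqrt{2r(r^2+a^2)}$. Define
\begin{equation}
\kappa=\frac1{1-\alpha}>0,\qquad c=(\kappa-1)a^2 .
\end{equation}
Then $c\neq0$ exactly when $\alpha a\neq0$. Since $g_{tt}=-(1-2\kappa r/\rho^2)/\kappa$, the region $r>2\kappa$ lies outside the ergoregion.

We use Doran's coordinates \cite{Doran}, $d\bar t=dt+W\,dr/\Delta$ and $d\bar\varphi=d\varphi+aW\,dr/[(r^2+a^2)\Delta]$, which are regular at $\Delta=0$. The one-form $n=d\bar t$ has Kerr norm $-1$, so $g^{\mu\nu}=g_{\rm Kerr}^{\mu\nu}-(\kappa-1)n^\mu n^\nu$, with indices raised by the Kerr metric. In terms of the conserved momenta $p_{\bar t}=-E$ and $p_{\bar\varphi}=L$,
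\begin{equation}
n^\mu p_\mu=E+w,\qquad w\equiv Wp_r/\rho^2 .
\end{equation}
At fixed $E$ and $L$, the Hamiltonian $H=\frac12g^{\mu\nu}p_\mu p_\nu$ defines a \emph{reduced flow} in $(r,\theta,p_r,p_\theta)$. For a particle of mass $\mu$ put $b=\mu^2-\kappa E^2$. The mass shell is $F=0$, where
\begin{equation}\label{F}
F\equiv\rho^2(2H+\mu^2)=\Big[\Delta-\frac{(\kappa-1)W^2}{\rho^2}\Big]p_r^2-2W\Big(\kappa E-\frac{aL}{r^2+a^2}\Big)p_r
+b\rho^2-\frac{a^2L^2}{r^2+a^2}+p_\theta^2+\frac{L^2}{\sin^2\theta}.
\end{equation}
On it, $F/2$ generates the motion in Mino time $\lambda$ \cite{Mino}, where $d\tau=\rho^2d\lambda$ and $\tau$ is the affine parameter. A prime denotes $d/d\lambda$. If $\alpha a=0$, Eq.~(\ref{F}) separates and the motion is integrable. From now on $\alpha a\neq0$.

\emph{Equatorial motion.} The plane $\theta=\pi/2$, $p_\theta=0$ is invariant. Define
\begin{equation}
D=(r^2+a^2)(r-2\kappa)+2a^2,\qquad N=2\kappa E(r^2+a^2)-2aL .
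\end{equation}
On this plane $(r^2+a^2)F/r^2=\frac12Dw^2-Nw+b(r^2+a^2)+L^2$. Completing the square gives
\begin{gather}
F=\frac rD\,(r'^2-R),\qquad r'=\frac{W(Dw-N)}{2(r^2+a^2)},\label{radial}\\
R=-br^4+2\kappa\mu^2r^3-(L^2+a^2b)r^2+2\big[\kappa(L-aE)^2+c\mu^2\big]r .
\end{gather}

The circular orbits, also studied in Ref.~\cite{Babichev}, have a polynomial parametrization if the scale of the momentum is left free. For $s>0$ take
\begin{equation}\label{circ}
E=\frac{s^3+a}{\kappa}-2s,\qquad L=s^4-2as+a^2,\qquad \mu^2=\frac{(s^3+a)^2}{\kappa}-3s^4-a^2 .
\end{equation}
Substitution yields
\begin{gather}
R=b\,r\,(r-r_c)^2(r_a-r),\qquad r_c=s^2,\qquad r_a=s^2+f/b,\label{R}\\
b=s^4-4\kappa s^2+4as-a^2,\qquad f=-s^6+6\kappa s^4-8as^3+3a^2s^2-2c,
\end{gather}
together with the identities
\begin{gather}
2\kappa\mu^2=f+3bs^2,\qquad (3s^4-a^2)\,b=L^2-2s^2f,\qquad
\frac{d}{ds}\frac{f}{3s^4-a^2}=-\frac{6sL^2}{(3s^4-a^2)^2},\label{id1}\\
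N(r_c)=2sD(r_c),\qquad 2s^2D(r_c)=b(s^4+a^2)+L^2 .\label{id2}
\end{gather}
On the mass shell,
\begin{equation}\label{w}
w=\frac{N+(r-r_c)\,y}{D},\qquad y^2=2b(r^2+a^2)(r_a-r).
\end{equation}
The circular orbit $r=r_c$ has
\begin{equation}\label{freq}
w=2s,\qquad \bar t\,'=s^4(s^3+a),\qquad \bar\varphi'=s^4 .
\end{equation}
The metric is unchanged under $(a,\varphi)\to(-a,-\varphi)$. We may therefore describe the retrograde orbits by $a<0$ and the prograde orbits by $a>0$.

\emph{Vertical perturbations.} Put $\theta=\pi/2+x$. The part of $F$ quadratic in $(x,p_\theta)$ is $p_\theta^2+(L^2+a^2b+cw^2)x^2$. Hence the linearized vertical equation is
\begin{equation}\label{nve}
x''+\big[\Omega^2+c(w^2-4s^2)\big]x=0,\qquad
\Omega^2=L^2+a^2b+4cs^2=s^4(s^4-4as+3a^2).
\end{equation}
The part of $w^2$ that is odd in $y$ distinguishes outgoing from incoming motion. This is how noncircularity enters the problem.

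\emph{Homoclinic orbits.} By Eq.~(\ref{id1}), $f/(3s^4-a^2)$ decreases strictly to $-\infty$ on $s>s_*\equiv(a^2/3)^{1/4}$. So $f$ has at most one zero $s_I$ there, and $s_I^2$ is the ISCO radius. We call the retrograde or prograde family \emph{admissible} if $s_I$ exists, $L(s_I)\neq0$ and $\Omega^2(s_I)>0$.

For an admissible family, Eq.~(\ref{id1}) gives $b>0$ for all $s\geq s_I$. Let $(s_0,s_I)$, with $s_0\geq0$, be the largest interval ending at $s_I$ on which $b$, $f$ and $\Omega^2$ are positive. Then $b>0$ on $(s_0,\infty)$, and Eq.~(\ref{id2}) gives
\begin{equation}\label{Dpos}
D(r)>0\quad\text{for all } r>s_0^2 .
\end{equation}
For $s\in(s_0,s_I)$ we have $\mu^2>0$. The circular orbit is then an equilibrium of the reduced flow. It is a saddle within the equatorial plane, with exponents $\pm s\sqrt f$, and a center normal to the plane, with frequency $\Omega$. By Eqs.~(\ref{radial}) and (\ref{R}) it has a homoclinic orbit, which leaves $r_c$ with $y>0$, turns at $r_a$ and returns with $y<0$.

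\emph{The retrograde family is always admissible.} For $a<0$, the quantities $L$, $\Omega^2$ and $f(s_*)=8s_*^6-8as_*^3+2a^2$ are positive. Moreover, $b/s^4$ is increasing, and its only positive zero satisfies $s^4>a^2$ and $s^2>4\kappa$. This zero is therefore $s_0$. Thus $s_0^2>4\kappa$ is the radius of the marginally bound orbit. The momenta are future directed, because $b>0$ implies $s^3+a>0$.

\emph{The prograde family is admissible if $s_I^2>4/3$, and also if $\alpha>0$ and $a\leq1$.} The first case follows from
\[
L=s^4-s^2+(s-a)^2,\qquad \Omega^2/s^4=s^4-\tfrac43s^2+3\big(a-\tfrac23s\big)^2 .
\]
In the second case $s_*<1$ and $f(1)=(1-a)(5-3a)+2(\kappa-1)(3-a^2)>0$, so $s_I>1$. Hence $L$ and $b$ are positive at $s_I$, and so is $\Omega^2=L^2+a^2b+4cs^2$.

\section{Chaotic motion of timelike particles for arbitrary spin and deformation}

\noindent{\bf Theorem.} {\it Let $\alpha<1$ and $\alpha a\neq0$. Consider an admissible family, for example the retrograde one. For every $s\in(s_0,s_I)$, apart from a possible exceptional set that can accumulate only at $s_0$, the following holds. With $E$, $L$ and $\mu$ given by Eq.~(\ref{circ}) and for all sufficiently small $\delta>0$, the reduced flow on the level $H=-\mu^2/2+\delta$ has a hyperbolic periodic orbit with a transverse homoclinic orbit.}

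\medskip
By the Smale--Birkhoff theorem \cite{Moser,KH}, each such level contains a horseshoe. This is a compact invariant set with positive topological entropy and infinitely many periodic orbits, on which nearby orbits separate exponentially. It consists of bound timelike geodesics near the equatorial homoclinic orbit, and in the retrograde case it lies in $r>4\kappa$. Transverse intersections persist under perturbation, so horseshoes occur for an open set of values of $(H,E,L)$. As $s\to s_I$, the homoclinic orbit shrinks to the ISCO.

The proof uses the following criterion \cite{Lerman,Ragazzo,Yagasaki}, in the form given by Theorem 2.1, Remark 2.2 and Lemma 3.6 of Ref.~\cite{YY}.

\medskip
\noindent{\bf Criterion.} {\it Let an analytic Hamiltonian with two degrees of freedom have an invariant plane $x=p_x=0$. Suppose that the plane contains an equilibrium which is a saddle within the plane and a center normal to it, and an orbit homoclinic to this equilibrium. Let $q(x,p_x)$ be the normal quadratic part of the Hamiltonian at the equilibrium. Suppose that $q$ has different limits in the past and in the future along some real solution of the normal linearized equation on the homoclinic orbit. Then every sufficiently small Lyapunov periodic orbit around the equilibrium has a homoclinic orbit, near the given one, that is transverse in its energy level.}

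\medskip
In our case $q$ is a positive multiple of $x'^2+\Omega^2x^2$, so the Lyapunov orbits lie on the levels with $\delta>0$. Since $w\to2s$ exponentially at both ends of the homoclinic orbit, Eq.~(\ref{nve}) has a solution with
\begin{equation}\label{scat}
x\sim e^{i\Omega\lambda}\quad(\lambda\to-\infty),\qquad
x\sim\beta_1e^{i\Omega\lambda}+\beta_2e^{-i\Omega\lambda}\quad(\lambda\to+\infty).
\end{equation}
Conservation of the Wronskian gives $|\beta_1|^2-|\beta_2|^2=1$. The real solution ${\rm Re}(zx)$ has initial amplitude $|z|$ and final amplitude $|\beta_1z+\bar\beta_2\bar z|$. These agree for all complex $z$ only if $\beta_2=0$.

It therefore suffices to show that the zeros of $\beta_2(s)$ have no accumulation point in $(s_0,s_I]$. We suppose that they have one and reach a contradiction in five steps.

\medskip
\emph{Step 1: absence of reflection gives trivial monodromy.} This relation is standard \cite{Ragazzo,Morales,YY}, but we need it in a form that passes through the ISCO. Write Eq.~(\ref{nve}) as
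\begin{equation}\label{nver}
R\,x_{rr}+\tfrac12R_r\,x_r+\big[\Omega^2+c(w^2-4s^2)\big]x=0
\end{equation}
on the complex curve $(r,y)$ of Eq.~(\ref{w}). Let $S$ be the finite set of zeros of $r(r^2+a^2)D(r)$. It does not depend on $s$, and by Eq.~(\ref{Dpos}) it does not meet $(s_0^2,\infty)$. All finite singular points of Eq.~(\ref{nver}) lie over $S\cup\{r_c\}$. In particular, a turning point $r_a\notin S\cup\{r_c\}$ is an ordinary point, because $d/d\lambda$ is holomorphic and nonzero there in the local coordinate $y$.

Let $\Gamma$ be a simple closed curve in the $r$ plane that surrounds the segment from $r_c$ to $r_a$ and no point of $S$. Traversed twice, it lifts to a closed curve $\Gamma^2$. For $s\in(s_0,s_I)$, this curve bounds a disk whose only singular points are the two points over $r_c$. Both are regular singular, with exponents $\pm i\Omega/(s\sqrt f)$.

On the homoclinic orbit, $r-r_c$ decays like $e^{-s\sqrt f|\lambda|}$. So the solution (\ref{scat}) is the Frobenius solution with exponent $+i\Omega/(s\sqrt f)$ at the point with $y>0$. If $\beta_2=0$, it is also the Frobenius solution with the opposite exponent at the point with $y<0$. Its two local multipliers then cancel. The same holds for the complex conjugate solution, so
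\begin{equation}\label{triv}
\text{the transport of solutions along }\Gamma^2\text{ is the identity.}
\end{equation}
The curve $\Gamma$ can be held fixed under small changes of $s$, even at $s=s_I$, where $r_a$ crosses $r_c$ inside it. The transport is thus holomorphic in $s$. By our supposition and the identity theorem, (\ref{triv}) holds on $(s_0,s_1]$ for some $s_1>s_I$.

\medskip
\emph{Step 2: continuation to large radius.} For all $s>s_I$ we have $b>0$ and $r_a<r_c$. At large $s$,
\[
r_a=2\kappa-4a/s+O(s^{-2}),
\]
and $2\kappa\notin S$ because $D(2\kappa)=2a^2$. Choose a disk $\mathcal O$ around $2\kappa$ whose closure misses $S$. Choose $r_0$ so that $S$ and $\overline{\mathcal O}$ lie in $|r|<r_0$. Finally, choose $s_2>\max(s_1,2\sqrt{r_0})$ so that $b\neq0$ and $r_a\in\mathcal O$ for all complex $s$ with $|s|\geq s_2$.

By a \emph{lasso} we mean a loop that approaches a point, circles it once counterclockwise and returns the same way. Take a base point $r_b$ just to the left of $r_c$. At $s=s_1$, the curve $\Gamma$ is homotopic to a straight lasso $\gamma_c$ around $r_c$ followed by a straight lasso $\gamma_a$ around $r_a$.

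Move $s$ from $s_1$ to $s_2$ along the real axis, with small complex detours around the finitely many values at which $r_a\in S$. The half-line $r_b+[0,\infty)$ contains $r_c$ and never meets $S\cup\{r_a\}$. We keep $\gamma_c$ straight and let $r_a$ drag $\gamma_a$ along, avoiding $S$ and meeting the half-line only at $r_b$. Property (\ref{triv}) persists by analytic continuation.

At $s=s_2$, retract $\gamma_a$ radially into $|r|\leq r_0$ and push it out of $\mathcal O$. This moves the base point along the real axis to $r_0$ and crosses no singular point. From now on the loop $\gamma_a$ is held fixed for all $|s|\geq s_2$.

Let $\mathsf C$ be the transport along $\gamma_a$ from $(r_0,y)$ to $(r_0,-y)$. It is a \emph{single-valued} holomorphic function of $s$ on $|s|\geq s_2$, because $r_a$ stays in $\mathcal O$ and $\sqrt b\sim s^2$ is single-valued. The second traversal of $\gamma_a$ has transport $\mathsf C^{-1}$, since $\gamma_a^2$ lifts to a lasso around an ordinary point. If $\mathsf M_\pm$ are the transports along the two lifts of $\gamma_c$, then (\ref{triv}) reads
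\begin{equation}\label{CM}
\mathsf C^{-1}\mathsf M_-\mathsf C\,\mathsf M_+=1 .
\end{equation}

\medskip
\emph{Step 3: the equation near infinity.} Put $\epsilon=1/s$ and $u=1/r=\xi^2$. The part of the curve over $|r|\geq r_0$, with infinity added, is the disk $|\xi|\leq\xi_0=r_0^{-1/2}$. On it,
\begin{equation}\label{yxi}
y=i\sqrt{2b}\,\xi^{-3}\sqrt{(1+a^2u^2)(1-r_au)},
\end{equation}
and $w$ is holomorphic in $\xi$. Equation (\ref{nver}) becomes
\begin{equation}\label{inner}
\mathcal D^2x=Qx,\qquad \mathcal D=(u-\epsilon^2)\sqrt{1-r_au}\,\frac{d}{du},\qquad
Q=\frac{\Omega^2+c(w^2-4s^2)}{bs^4}.
\end{equation}
As a first-order system in $\xi$ for $(x,\mathcal Dx)$, this is traceless and holomorphic except for simple poles at $\xi=\pm\epsilon$. The exponents at both poles are $\pm\nu$, where
\begin{equation}\label{nu}
\nu^2=-\frac{\Omega^2}{s^2f},\qquad \nu=1+3\kappa\epsilon^2+O(\epsilon^3).
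\end{equation}
Here $\nu$ is the ratio of the vertical and radial frequencies of a distant circular orbit, and the term $3\kappa\epsilon^2$ is its periastron advance.

Take $s$ real and large. We define three transports in $SL(2,\mathbb C)$, all based at $\xi_0$:
\begin{itemize}
\item $\mathsf A=\mathsf M_+$, along the straight lasso around $+\epsilon$;
\item $\mathsf B=\mathsf U^{-1}\mathsf M_-\mathsf U$, where $\mathsf U$ is the transport along the upper semicircle from $\xi_0$ to $-\xi_0$;
\item $\mathsf T=\mathsf A\mathsf B$, along the full circle $|\xi|=\xi_0$.
\end{itemize}
We have ${\rm tr}\,\mathsf A={\rm tr}\,\mathsf B=2\cos2\pi\nu\neq0$.

The trace of $\mathsf T$ can be computed on the circle $|\xi|=2\epsilon$. There $w=O(s)$, so $Q=\Omega^2/(bs^4)+O(\epsilon^6)$ uniformly. Define $\sigma$ by $\mathcal D=d/d\sigma$. In this variable the circle has bounded length, and $\sigma$ increases along it by $4\pi i/\sqrt{1-r_a\epsilon^2}$. Comparison with the equation with constant $Q$, by Gronwall's inequality, gives
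\begin{equation}
{\rm tr}\,\mathsf T=2\cos4\pi\nu+O(\epsilon^6)=2-144\pi^2\kappa^2\epsilon^4+O(\epsilon^5).
\end{equation}
Hence $0<{\rm tr}\,\mathsf T<2$ up to an error too small to reach $0$ or $\pm2$. For large $s$ the eigenvalues $\zeta^{\pm1}$ of $\mathsf T$ therefore satisfy $\zeta^4\neq1$.

\medskip
\emph{Step 4: continuation around $s=\infty$ forces $\mathsf A=\mathsf B$.} Equation (\ref{CM}) says that $\mathsf B=\mathsf K\mathsf A^{-1}\mathsf K^{-1}$, where $\mathsf K=\mathsf U^{-1}\mathsf C$ is single-valued in $s$. Continue this identity along $\epsilon e^{i\psi}$, $0\leq\psi\leq2\pi m$. The two lassos follow the poles if their tails first run along $|\xi|=\xi_0$ through an extra angle $\psi$. At the end they have been conjugated by $m$ full circles, so
\begin{equation}\label{twist}
\mathsf T^{-m}\mathsf B\,\mathsf T^m=\mathsf K\,\mathsf T^{-m}\mathsf A^{-1}\mathsf T^m\,\mathsf K^{-1},\qquad m=0,1,2 .
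\end{equation}
In a basis with $\mathsf T={\rm diag}(\zeta,\zeta^{-1})$, write
\[
\mathsf A=\begin{pmatrix}A_{11}&A_{12}\\A_{21}&A_{22}\end{pmatrix},\qquad
\mathsf B=\mathsf A^{-1}\mathsf T=\begin{pmatrix}\zeta A_{22}&-A_{12}/\zeta\\-\zeta A_{21}&A_{11}/\zeta\end{pmatrix}.
\]
Equality of the traces gives $A_{11}=\zeta A_{22}$, so $\mathsf A$ and $\mathsf B$ have the same diagonal. Since ${\rm tr}\,\mathsf A\neq0$ and $\zeta\neq1$, we also have $A_{11}\neq A_{22}$.

Both sides of Eq.~(\ref{twist}) are linear combinations of $1$, $\zeta^{2m}$ and $\zeta^{-2m}$. The numbers $1,\zeta^2,\zeta^{-2}$ are distinct, so the coefficients agree separately. With $e_{ij}$ the matrix units, this gives
\begin{gather*}
{\rm diag}(A_{11},A_{22})=\mathsf K\,{\rm diag}(A_{22},A_{11})\,\mathsf K^{-1},\\
\zeta^{-1}A_{12}\,e_{12}=A_{12}\,\mathsf Ke_{12}\mathsf K^{-1},\qquad
\zeta A_{21}\,e_{21}=A_{21}\,\mathsf Ke_{21}\mathsf K^{-1}.
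\end{gather*}
The first equation makes $\mathsf K$ antidiagonal. Conjugation by $\mathsf K$ then exchanges $e_{12}$ and $e_{21}$ up to nonzero factors, and the other two equations give $A_{12}=A_{21}=0$. Thus $\mathsf A=\mathsf B$.

\medskip
\emph{Step 5: noncircularity forbids $\mathsf A=\mathsf B$.} Keep $s$ real and large. Let $x\neq0$ be the Frobenius solution with exponent $+\nu$ at $\xi=\epsilon$, continued through the upper half-disk. It is an eigenvector of $\mathsf A$, and hence of $\mathsf B$, with eigenvalue $e^{2\pi i\nu}$. By Eq.~(\ref{nu}) this differs from $e^{-2\pi i\nu}$. So $x$ also has exponent $+\nu$ at $\xi=-\epsilon$.

On the real interval $(-\epsilon,\epsilon)$, the operator $\mathcal D$ is real and invariant under $\xi\to-\xi$. Equations (\ref{w}) and (\ref{yxi}) give $Q(-\xi)=\overline{Q(\xi)}$ there. Thus $\overline{x(-\xi)}$ is another solution with exponent $+\nu$ at $-\epsilon$, and it must be a multiple of $x(\xi)$. Consequently the current
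\[
j={\rm Im}(\bar x\,\mathcal Dx)
\]
vanishes at $\xi=0$. It also tends to zero as $\xi\to\epsilon$, because $\nu>0$.

On $0<\xi<\epsilon$, that is for $r>r_c$, Eq.~(\ref{inner}) gives
\begin{equation}
\mathcal Dj=|x|^2\,{\rm Im}\,Q=\frac{2c\,N\,(r-r_c)\,|y|}{b\,s^4D^2}\,|x|^2 .
\end{equation}
For large $s$ we have $N(r)\geq N(r_c)=2sD(r_c)>0$ on this range. Since $c\neq0$, the current is strictly monotonic on $(0,\epsilon)$ and cannot vanish at both ends. This contradiction proves the theorem. \hfill$\square$

\medskip
The horseshoes also exclude hidden symmetries.

\medskip
\noindent{\bf Corollary.} {\it Let $\alpha<1$ and $\alpha a\neq0$, and consider the region $r>2\kappa$.

{\rm(i)} Every stationary and axisymmetric first integral that is real analytic on the future-directed timelike momenta is functionally dependent on $H$, $E$ and $L$.

{\rm(ii)} Every Killing tensor, of any rank, is a polynomial in the metric and the Killing vectors $\partial_t$ and $\partial_\varphi$. No symmetry of the tensor is assumed.}

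\medskip
\emph{Proof of (i).} The argument is classical \cite{Moser}. Take a level with a retrograde transverse homoclinic orbit, and a Poincar\'e section through its periodic orbit. An integral $I$ is constant on the unstable manifold. By the inclination lemma \cite{KH}, this manifold accumulates on its own local piece. So $I$ takes one value at an accumulating set of points on each short analytic arc crossing that piece, and it is constant on the arc. Hence $I$ is constant on the component of the level that contains the periodic orbit. These components fill an open set as $(H,E,L)$ varies. Thus $dI\wedge dH\wedge dE\wedge dL$ vanishes on an open set, and by analyticity it vanishes everywhere.

\medskip
\emph{Proof of (ii).} We identify a Killing tensor with a first integral $K$ that is polynomial in the momenta. The Killing equation prolongs to a closed linear first-order system \cite{Houri}. Its solutions of a given rank are therefore analytic and form a finite-dimensional space.

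Suppose first that $K$ is stationary and axisymmetric. By (i), $K=\Psi(H,E,L)$ with $\Psi$ analytic, near a timelike momentum with $p_\theta=0$ and $\partial H/\partial p_r\neq0$. In particular, $K$ is even in $p_\theta$. At fixed $r$, $\theta$ and $p_r$, the quantity $p_\theta^2$ is a polynomial in $(H,E,L)$, and these three variables range over a set with interior. So $\Psi$ is a polynomial, and $K=\Psi(H,E,L)$ everywhere.

It remains to show that every Killing tensor is stationary and axisymmetric. For large $s$ we have $f<0$ and $\Omega^2>0$, so the circular orbit is a nondegenerate minimum of the reduced Hamiltonian. The nearby geodesics form an open set $\mathcal V$. On each of them the reduced motion is bounded, while $\bar t$ takes all real values.

Let $K=e^{i\omega\bar t+ik\bar\varphi}K_0\neq0$ be a joint eigenvector of $\partial_t$ and $\partial_\varphi$ in the complexified space, with $K_0$ independent of $\bar t$ and $\bar\varphi$, and $k\in\mathbb Z$. The number $\omega$ is real, since otherwise $K$ would vanish on $\mathcal V$. Then $K\bar K$ is stationary and axisymmetric, so it is a nonzero polynomial in $(H,E,L)$.

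The small equatorial radial oscillations cover an open set of values of $(H,E,L)$, so $K\neq0$ on a dense subset of them. Over one radial period of such an oscillation, $\omega\bar t+k\bar\varphi$ must change by an integer multiple of $2\pi$. Pass to the circular limit, using Eq.~(\ref{freq}) and the radial frequency $s\sqrt{-f}$. By continuity there is a fixed integer $m$ such that
\[
s^6\big[\omega(s^3+a)+k\big]^2=-m^2f(s)
\]
for all large $s$. The coefficients of $s^{12}$, $s^4$ and $s^6$ give in turn $\omega=0$, $m=0$ and $k=0$.

Thus $\partial_\varphi$, which generates a circle action, acts trivially, and $\partial_t$ acts nilpotently. If the latter action were nonzero, there would be a Killing tensor $\bar tK_1+K_0$, with $K_0$ and $K_1$ independent of $\bar t$ and $\bar\varphi$, and with $K_1\neq0$ conserved. Since $K_0$ is bounded along each orbit in $\mathcal V$, this forces $K_1=0$ on $\mathcal V$ and hence everywhere, a contradiction. \hfill$\square$

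\section{Summary}

We have determined the integrability of timelike geodesics over the whole parameter range of the disformal Kerr family. The motion separates when $\alpha a=0$. In every other case there are horseshoes of bound timelike geodesics outside the ergoregion, there is no additional analytic stationary and axisymmetric integral, and there is no irreducible Killing tensor of any rank. Horseshoes occur arbitrarily close to the retrograde ISCO for all such parameters. They also occur arbitrarily close to the prograde ISCO if its radius exceeds $4M/3$, or if $\alpha>0$ and $|a|\leq M$.

In particular, the existence of chaos requires neither negative $\alpha$ nor rapid rotation, so the regularity reported for $\alpha>0$ in Ref.~\cite{Zhou} does not hold in general. Our theorem makes no claim about the particular values of $E$ and $L$ plotted there. It also does not estimate the width of the chaotic layers, which may be too thin to appear in a Poincar\'e section.

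\end{document}
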